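\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Convergence of\\ Noise Resistant Dynamic Mode Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noise resistant Dynamic Mode Decomposition (DMD), introduced by Wanner and Mezi\'c, estimates the stochastic Koopman operator on a finite dimensional invariant subspace from noisy measurements along one trajectory. We give a short proof of their convergence theorem under its original hypotheses. The computed matrix fits the data at least as well as the Koopman matrix does, and testing this fact against a dual basis forces the two together. No continuity property of the pseudoinverse is needed. We then apply the same lines to i.i.d.\ measurement noise and to time delayed observables. The time delayed case requires a hypothesis that is missing from the original statement, and a three state Markov chain shows that it cannot be dropped.
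\end{abstract}

\section{Introduction}

A dynamical system is often known only through a record of measurements. The Koopman operator \cite{Koopman,Mezic} is well suited to this situation, because it describes the evolution of the measured quantities themselves, and does so linearly. Dynamic Mode Decomposition (DMD) \cite{Schmid,Rowley} estimates a finite section of this operator by fitting a matrix to consecutive measurements.

For a Markov process measured exactly, this fit converges \cite{Williams}. Measurement noise biases it. The corrections in \cite{Dawson,Hemati} were designed for deterministic dynamics, and subspace DMD \cite{Takeishi} treats random dynamics with additive white noise. Wanner and Mezi\'c \cite{WM} allowed much more general noise by correlating the data with a second, ``dual'' observable. Their main theorem, Proposition~5.2 of \cite{WM}, states that the resulting matrix converges almost surely to the Koopman matrix. They also considered time delays of a single observable, which extends the Hankel DMD of \cite{Arbabi} to random systems. In the language of system identification the dual observable is an instrumental variable \cite{Wong,SS}, and the time delayed method solves modified Yule--Walker equations (see, e.g., \cite{Chanda}).

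The convergence proof in \cite{WM} passes to the limit in the formula $C_n=G_{1,n}G_{0,n}^\dagger$ for the computed matrix. Since the pseudoinverse is discontinuous where the rank changes, one first shows that $\lim G_{0,n}$ has full row rank, and then appeals to continuity of the pseudoinverse at such matrices. Proposition~1 of \cite{Takeishi} follows the same route. The usual proof for instrumental variables is similar: it shows that the normal equations are eventually nonsingular and takes the limit of their inverses.

In this paper, we prove the theorem without taking the limit of any inverse. We compare the misfit of $C_n$ with that of the Koopman matrix $\bK$, multiply by one fixed matrix, and obtain
\[C_n\,(I+o(1))=\bK+o(1).\]
The original proof is not long, and the gain is in what has to be known: a dual basis and the definition of a least squares fit replace the rank argument and the perturbation result. The evaluation of the limiting averages is that of \cite{WM}. Comparing an estimator with the true parameter is a classical device for minimum distance estimators \cite{PP,NM}, and we claim only its use here.

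For the two applications in \cite{WM}, we also dispense with the theorem on products of ergodic and mixing processes. The measurement noise result holds as stated. The time delay result, Corollary~6.1 of \cite{WM}, does not, and we give a counterexample and a corrected version. All numbering and comments refer to the arXiv version of \cite{WM} dated April 2021.

The paper is organized as follows. Sections~\ref{sec:prelim} and~\ref{sec:dmd} fix notation. Section~\ref{sec:noisy} proves the main theorem, Proposition~\ref{pr:main}, and applies it to measurement noise. Section~\ref{sec:delay} treats time delays, and Section~\ref{sec:examples} contains two counterexamples. The proof of the main theorem uses none of our lemmas.

\section{Preliminaries}\label{sec:prelim}

Let $\theta$ be a measure preserving transformation of a probability space $(\Omega,P)$, and let $M$ be a measurable space. An i.i.d.\ random system is a family of maps $T_\omega:M\to M$ such that $T_{\theta^t\omega}=T(\cdot,\alpha_t(\omega))$, where $T$ is jointly measurable and $\alpha_0,\alpha_1,\dots$ are i.i.d. We write
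\[T^t_\omega=T_{\theta^{t-1}\omega}\circ\dots\circ T_\omega,\qquad T^0_\omega=\mathrm{id},\qquad x_t=T^t_\omega x_0.\]

\subsection{Koopman Operators}

\begin{definition}
The stochastic Koopman operator is $\K f(x)=\int_\Omega f(T_\omega x)\,dP(\omega)$. It acts on vector valued functions componentwise.
\end{definition}

Because the maps are i.i.d., $\K^tf(x)$ is the mean of $f(T^t_\omega x)$.

\subsection{Stationarity and Ergodicity}

\begin{definition}
A probability measure $\mu$ on $M$ is stationary if $\int\K\chi_A\,d\mu=\mu(A)$ for all measurable $A$. It is ergodic if, in addition, $\K\chi_A=\chi_A$ a.e.\ implies $\mu(A)\in\{0,1\}$.
\end{definition}

We fix an ergodic $\mu$ and draw $(x_0,\omega)$ from $\mu\times P$. ``Almost surely'' refers to this measure. By Jensen's inequality, $\K$ is a contraction of $L^2(\mu)$.

The next lemma is needed only for the applications. It is the classical random ergodic theorem (see \cite[Chapter~I]{Kifer}), with room left for noise variables $\beta_t$. We include the standard martingale proof.

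\begin{lemma}\label{le:erg}
Suppose the pairs $\xi_t=(\alpha_t,\beta_t)$, $t\geq0$, are i.i.d.\ and independent of $x_0$. If $h(x_0,\xi_0,\xi_1,\dots)$ is integrable, then almost surely
\[\frac1n\sum_{t=0}^{n-1}h(x_t,\xi_t,\xi_{t+1},\dots)\to\E\,h(x_0,\xi_0,\xi_1,\dots).\]
\end{lemma}

\begin{proof}
The map $\Theta(x_0,\xi_0,\xi_1,\dots)=(x_1,\xi_1,\xi_2,\dots)$ preserves the law of the sequence, since $\mu$ is stationary. By Birkhoff's theorem it suffices to show that any event $E=\Theta^{-1}E$ has probability $0$ or $1$. Let $p(x)$ be the probability that $(x,\xi_0,\xi_1,\dots)\in E$. Since $\chi_E=\chi_E\circ\Theta^n$,
\[\E[\chi_E\mid x_0,\xi_0,\dots,\xi_{n-1}]=p(x_n).\]
Hence $\K p=p$ a.e., and $p(x_n)\to\chi_E$ almost surely by L\'evy's zero--one law. All the $p(x_n)$ have the same law, which must then be the law of $\chi_E$. So $p$ is a.e.\ an indicator function, and ergodicity gives $\E\chi_E=\int p\,d\mu\in\{0,1\}$.
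\end{proof}

\section{Dynamic Mode Decomposition}\label{sec:dmd}

Suppose the components of $\ff=[f_1\ \cdots\ f_k]^T$ form a basis of a $\K$-invariant subspace $\F\subset L^2(\mu)$. The restriction of $\K$ to $\F$ is represented by the $k\times k$ matrix $\bK$ with
\begin{equation}\label{eq:K}
\K\ff=\bK\ff.
\end{equation}
The eigenfunctions of $\K$ in $\F$ are the functions $w\ff$, where the row vector $w$ is a left eigenvector of $\bK$.

DMD algorithms estimate $\bK$ by least squares. Let $\|\cdot\|$ denote the Frobenius norm. For $k\times l$ matrices $U$ and $V$ of any rank, the matrix $C=VU^\dagger$ satisfies
\begin{equation}\label{eq:ls}
\|CU-V\|\leq\|AU-V\|\qquad\text{for every }k\times k\text{ matrix }A.
\end{equation}
Indeed, the rows of $CU=VU^\dagger U$ are the orthogonal projections of the rows of $V$ onto the row space of $U$, and the rows of $AU$ lie in that space.

\section{DMD with Noisy Observables}\label{sec:noisy}

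\subsection{Preliminaries}

\begin{definition}
A noisy observable is a measurable function $\tilde f_\omega(x)$ of $(x,\omega)\in M\times\Omega$ whose mean $f(x)=\int_\Omega\tilde f_\omega(x)\,dP$ exists and belongs to $L^2(\mu)$. Its samples are $\hat f(t)=\tilde f_{\theta^t\omega}(x_t)$.
\end{definition}

Let $\tilde\ff$ and $\tilde\bg$ be noisy observables with values in $\C^k$ and $\C^l$, and with means $\ff$ and $\bg$. We use the following hypotheses of \cite{WM}, and need them only for $j=0$ and $j=1$.
\begin{enumerate}
\item[(A1)] Time averages converge: almost surely,
\[\frac1n\sum_{t=0}^{n-1}\hat\ff(t+j)\,\hat\bg(t)^*\to\int_M\int_\Omega\tilde\ff_{\theta^j\omega}(T^j_\omega x)\,\tilde\bg_\omega(x)^*\,dP\,d\mu.\]
\item[(A2)] For a.e.\ $x$, the random vector $\tilde\ff_{\theta^j\omega}(T^j_\omega x)$ has mean $\K^j\ff(x)$.
\item[(A3)] For a.e.\ $x$, this random vector is independent of $\tilde\bg_\omega(x)$.
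\end{enumerate}

\begin{remark}
In \cite{WM}, $\tilde\bg_\omega$ is assumed independent of $\tilde\ff_\omega$, $\tilde\ff_{\theta\omega}$ and $T_\omega$. The proof there uses this as independence from the three jointly, which gives (A3). Independence from each one separately would not be enough, as Section~\ref{sec:joint} shows.
\end{remark}

\subsection{Noise Resistant DMD}

\noindent\rule{\textwidth}{0.5pt}\\
Algorithm 1: Noise Resistant DMD (Algorithm 3 of \cite{WM})\\[-1.2ex]
\rule{\textwidth}{0.5pt}\\
1: From the samples, form $G_{j,n}=\frac1n\sum_{t=0}^{n-1}\hat\ff(t+j)\,\hat\bg(t)^*$ for $j=0,1$.\\
2: Return $C_n=G_{1,n}G_{0,n}^\dagger$ together with its eigenvalues and eigenvectors.\\[-1.2ex]
\rule{\textwidth}{0.5pt}

\begin{proposition}[{\cite[Proposition 5.2]{WM}}]\label{pr:main}
Assume \textup{(A1)--(A3)}. Suppose $f_1,\dots,f_k$ form a basis of a $\K$-invariant subspace $\F$, and $\F\subset\operatorname{span}\{g_1,\dots,g_l\}$. Then $C_n\to\bK$ almost surely.
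\end{proposition}

\begin{proof}
Let $G=\int\ff\,\bg^*\,d\mu$. The basis of $\F$ dual to $f_1,\dots,f_k$ lies in the span of the $g_i$, so it can be written as $B^*\bg$ for an $l\times k$ matrix $B$. Duality means that $GB=\int\ff\,(B^*\bg)^*\,d\mu=I$. By (A2) and (A3), the inner integral in (A1) is the product of the two means, $\bK^j\ff(x)\,\bg(x)^*$. Thus, almost surely,
\begin{equation}\label{eq:key}
G_{0,n}\to G,\qquad G_{1,n}\to\bK G,\qquad GB=I.
\end{equation}
By \eqref{eq:ls}, $C_n$ fits the data at least as well as $\bK$ does:
\[\|C_nG_{0,n}-G_{1,n}\|\leq\|\bK G_{0,n}-G_{1,n}\|\to0.\]
Multiplying $C_nG_{0,n}=G_{1,n}+o(1)$ on the right by $B$ gives
\[C_n\,(I+o(1))=\bK+o(1).\]
Hence $\|C_n-\bK\|\leq o(1)+o(1)\|C_n-\bK\|$, and $C_n\to\bK$.
\end{proof}

In particular, the eigenvalues of $C_n$ converge to those of $\K$ on $\F$. The part of the proof after \eqref{eq:key} is deterministic and uses no other hypothesis, so in the applications we only have to verify \eqref{eq:key}.

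\begin{remark}
All we used about $C_n$ is that its misfit tends to zero. The conclusion therefore persists if the fit is made in another matrix norm, or over a constraint set containing $\bK$, or only to within a vanishing tolerance.
\end{remark}

\subsection{Observables with i.i.d.\ Measurement Noise}

\begin{definition}
An observable has i.i.d.\ measurement noise if its samples are $y_t=F(x_t,\beta_t)$, where $F$ is measurable and $(\beta_t)$ is an i.i.d.\ sequence independent of $x_0$ and $(\alpha_t)$. It is noise free if $F$ does not depend on $\beta_t$.
\end{definition}

We take $y_0$ and the products $y_my_0^*$, $m\geq1$, to be integrable, as is implicit in the ergodic averages of \cite{WM}. A finite second moment is enough. When $\hat\bg(t)$ involves earlier samples, the sums in Algorithm~1 start at the first time it is defined. The following formula for lagged averages appears, for additive noise, in \cite{Takeishi}.

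\begin{lemma}\label{le:lag}
Let $y_t$ be the samples of a scalar or vector valued observable with i.i.d.\ measurement noise and mean $f$. For $m\geq1$, and also for $m=0$ in the noise free case, almost surely
\[\frac1n\sum_{t=0}^{n-1}y_{t+m}\,y_t^*\to\int_M(\K^mf)\,f^*\,d\mu.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:erg} the limit is $\E[y_my_0^*]$. Fix $x_0=x$. For $m\geq1$, $y_0$ is a function of $\beta_0$ and $y_m$ is a function of $\alpha_0,\dots,\alpha_{m-1},\beta_m$. They are therefore independent, with means $f(x)$ and $\K^mf(x)$. In the noise free case $y_0=f(x)$, which covers $m=0$.
\end{proof}

\begin{corollary}[{\cite[Corollary 5.5]{WM}}]
Suppose $\tilde\ff$ has i.i.d.\ measurement noise, the components of its mean $\ff$ form a basis of an invariant subspace, and $\bK$ is invertible. With $\hat\bg(t)=\hat\ff(t-1)$, we have $C_n\to\bK$ almost surely.
\end{corollary}

\begin{proof}
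The Gram matrix $\Gamma=\int\ff\,\ff^*\,d\mu$ is invertible, and $G_{j,n}\to\bK^{j+1}\Gamma$ by Lemma~\ref{le:lag}. So \eqref{eq:key} holds with $G=\bK\Gamma$ and $B=G^{-1}$.
\end{proof}

\section{Time Delayed Observables and Krylov Subspaces}\label{sec:delay}

Now let $y_t$ be the samples of a scalar observable with i.i.d.\ measurement noise and mean $f$, and put
\[\hat\ff(t)=[\,y_t\ \ y_{t+1}\ \cdots\ y_{t+k-1}\,]^T,\qquad\ff=[\,f\ \ \K f\ \cdots\ \K^{k-1}f\,]^T.\]
The next result is Corollary~6.1 of \cite{WM} with condition (O) added. This condition is an instance of the Hautus eigenvector test \cite{Hautus}.

\begin{corollary}\label{cor:hankel}
Suppose $f,\K f,\dots,\K^{k-1}f$ form a basis of an invariant subspace $\F$ and $\bK$ is invertible. Suppose also that
\begin{enumerate}
\item[\textup{(O)}] no eigenfunction of $\K$ in $\F$ is orthogonal to $f$ in $L^2(\mu)$.
\end{enumerate}
With $\hat\bg(t)=\hat\ff(t-k)$, we have $C_n\to\bK$ almost surely. In the noise free case the same is true with $\hat\bg(t)=\hat\ff(t-k+1)$.
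\end{corollary}

\begin{proof}
Let $b=\int\ff\,\bar f\,d\mu\in\C^k$. For $r\geq1$, and for $r=0$ in the noise free case, Lemma~\ref{le:lag} applied to each component gives
\[\frac1n\sum_t\hat\ff(t+j)\,\bar y_{t-r}\to\int_M(\K^{j+r}\ff)\,\bar f\,d\mu=\bK^{j+r}b.\]
The limits in \eqref{eq:key} therefore hold with
\[G=\bK^s\,[\,\bK^{k-1}b\ \cdots\ \bK b\ \ b\,],\]
where $s=1$ for the first choice of $\hat\bg$ and $s=0$ for the second. By the Cayley--Hamilton theorem, the row vectors annihilating $b,\bK b,\dots,\bK^{k-1}b$ form a space invariant under $w\mapsto w\bK$. If this space were nonzero, it would contain a left eigenvector $w$. The eigenfunction $w\ff$ would then satisfy $\langle w\ff,f\rangle=wb=0$, contrary to (O). So $G$ is invertible, and we take $B=G^{-1}$.
\end{proof}

\begin{remark}
Condition (O) is automatic when the restriction of $\K$ to $\F$ is normal. In that case an eigenfunction is also an eigenvector of the adjoint of the restriction. If it were orthogonal to $f$, it would be orthogonal to every $\K^mf$, and hence zero. This covers reversible Markov chains and deterministic measure preserving maps.
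\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A Three State Chain with a Hidden Eigenvalue}

We show that Corollary~\ref{cor:hankel} is false without (O), for Algorithm~1 and for any other method that sees only the samples. For real $\lambda$ with $0<|\lambda|\leq\frac12$, consider the Markov chain on $\{1,2,3\}$ with transition matrix
\[Q_\lambda=\frac14\begin{bmatrix}2&1&1\\2&1+2\lambda&1-2\lambda\\0&2-2\lambda&2+2\lambda\end{bmatrix}.\]
It is generated by i.i.d.\ maps which send each state $i$ to a state drawn from row $i$. The matrix is irreducible and doubly stochastic, so the uniform measure is ergodic.

Let $f=(2,-1,-1)^T$, measured without noise, and let $\phi=(0,1,-1)^T$. Then
\[\K f=\tfrac14f+\tfrac34\phi,\qquad\K\phi=\lambda\phi.\]
So $f$ and $\K f$ form a basis of an invariant subspace, on which $\K$ has the nonzero eigenvalues $\frac14$ and $\lambda$. Every hypothesis of Corollary~\ref{cor:hankel} holds with $k=2$, except that $\phi$ is orthogonal to $f$.

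The sample $y_t=f(x_t)$ records only whether $x_t=1$. Run backwards in time, the chain has transition matrix $Q_\lambda^T$. It thus moves to state $1$ with probability $\frac12$ from state $1$, and with probability $\frac14$ from either of the other states. Consequently $y_n,y_{n-1},\dots,y_0$ is a two state Markov chain whose law does not depend on $\lambda$. (This is lumpability of the reversed chain, in the sense of \cite{KS}.) A sequence of functions of the samples can therefore converge almost surely to $\bK$ for at most one value of $\lambda$.

The proof in \cite{WM} evaluates $\lim G_{0,n}$ as $\bK^k\int\ff\,\ff^*\,d\mu$. That step treats $\hat\ff(0)$ and $\hat\ff(k)$ as uncorrelated given $x_0$, although both depend on the first $k-1$ maps. In the example $\langle\K^mf,f\rangle=2\cdot4^{-m}$, so the true limit has rank one.

\subsection{The Need for Joint Independence}\label{sec:joint}

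Let $M=\{\pm1\}$ with the uniform measure. Let $\omega=(a_t,b_t)_{t\geq0}$ consist of independent fair signs, and let $\theta$ be the shift. Put
\[T_\omega x=a_0x,\qquad\tilde f_\omega(x)=(1+b_0)x,\qquad\tilde g_\omega(x)=(1+a_0b_1)x.\]
Then $f(x)=g(x)=x$ and $\bK=0$, and (A1) and (A2) hold. Moreover $\tilde g_\omega$ is independent of each of $\tilde f_\omega$, $\tilde f_{\theta\omega}$ and $T_\omega$ separately. However,
\[G_{0,n}\to\E[(1+b_0)(1+a_0b_1)]=1,\qquad G_{1,n}\to\E[(1+b_1)(a_0+b_1)]=1,\]
so $C_n\to1\neq\bK$. The independence in the main theorem must therefore be understood jointly.

\section{Conclusions}

Noise resistant DMD converges because the Koopman matrix fits the averaged data in the limit, the computed matrix fits them at least as well, and a dual basis turns a small misfit into a small error. This proves the theorem of Wanner and Mezi\'c under its original hypotheses. Combined with one formula for lagged averages, it also handles measurement noise and time delays. For time delays, the observable must not be orthogonal to any eigenfunction in its Krylov subspace. Otherwise an eigenvalue may have no effect at all on the law of the data.

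\end{document}
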